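\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q_q}
\newcommand{\bM}{\mathbf M_n}
\newcommand{\bC}{\mathbf C_n}
\newcommand{\bE}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{Statistics for unimodal sequences via pairs of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the limit theorems of Bridges and Bringmann for the peak, the largest parts and the small parts of a random unimodal or strongly unimodal sequence. Instead of conditioning on the peak, we attach it to the left or right side by a coin toss. This produces a nearly uniform pair of partitions, whose largest parts are the rounded points of two independent Poisson processes. The only analytic input is one inequality, which follows from dominated convergence. No asymptotic formula for a counting function is needed.
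\end{abstract}

\maketitle

\section{Introduction and Statement of results}

A {\it partition} of $n$ is a list $\lambda_1\ge\dots\ge\lambda_\ell$ of positive integers with sum $n$. Put $A:=\frac{\sqrt6}{\pi}$ and $B:=\frac{\sqrt3}{\pi}$. The model for the results below is the theorem of Erd\H{o}s and Lehner on the largest part.

\begin{theorem}[Theorem 1.1 of \cite{EL}]\label{T:EL}
For a uniformly random partition of $n$ and $v\in\R$, the probability that $\lambda_1\le A\sqrt n\,(\log(A\sqrt n)+v)$ tends to $e^{-e^{-v}}$ as $n\to\infty$.
\end{theorem}

Fristedt \cite{F} found the joint law of the $o(n^{1/4})$ largest parts, and that of the multiplicities of the small parts. He compared the uniform measure with a {\it Boltzmann model}, in which the multiplicities are independent. Bridges and Bringmann \cite{BB} proved the corresponding results for {\it unimodal sequences} of size $n$. These are the sequences of positive integers
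\begin{equation}\label{E:def}
\lambda:\qquad \lambda^{[L]}_{\ell}\le\dots\le\lambda^{[L]}_1\le\lambda_{\PK}\ge\lambda^{[R]}_1\ge\dots\ge\lambda^{[R]}_{\ell'}
\end{equation}
with sum $n$ and a marked {\it peak} $\lambda_{\PK}$. The purpose of this article is to give a simpler proof of their theorems.

Let $\bP_n$ be the uniform measure on the set $\mathcal U_n$ of these sequences, and $\bE_n$ its expectation. We keep the notation of \cite{BB}. For a side $j\in\{L,R\}$:
\begin{itemize}[leftmargin=*]
\item $\PK:=\lambda_{\PK}$ is the peak;
\item $X_k^{[j]}$ is the number of parts equal to $k$ on side $j$ of the peak;
\item $Y_t^{[j]}:=\lambda_t^{[j]}$ is the $t$-th largest part on side $j$, or $0$ if there is none.
\end{itemize}
We also abbreviate
\[
s:=B\sqrt n,\qquad \widetilde y:=\frac{y-s\log(2s)}{s}.
\]
The two principal results describe the top of the sequence.

\begin{theorem}[Theorem 1.3 of \cite{BB}]\label{T:peak}
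For $v\in\R$ we have $\bP_n(\widetilde{\PK}\le v)\to e^{-e^{-v}}$. Moreover, with $\gamma$ the Euler--Mascheroni constant,
\[
\bE_n(\PK)=s\log(2s)+\gamma s(1+o(1)).
\]
\end{theorem}

\begin{theorem}[Theorem 1.4 of \cite{BB}]\label{T:large}
Let $1\le t_n=o(n^{1/4})$. Uniformly in real $v_0$ and $v_t^{[j]}$,
\[
\bP_n\left(\widetilde{\PK}\le v_0,\ \widetilde Y_t^{[j]}\le v_t^{[j]}\text{ for } t\le t_n,\ j\in\{L,R\}\right)-\int_{\mathbf u\le\mathbf v}F(\mathbf u)\,d\mathbf u\to0 .
\]
Here $\mathbf u\le \mathbf v$ is meant coordinatewise in $\R^{2t_n+1}$, and
\[
F(\mathbf u):=\frac1{2^{2t_n}}\exp\left(-u_0-\sum_{t=1}^{t_n}\left(u_t^{[L]}+u_t^{[R]}\right)-\frac12e^{-u_{t_n}^{[L]}}-\frac12e^{-u_{t_n}^{[R]}}\right)
\]
if $u_0\ge u_1^{[j]}\ge\dots\ge u_{t_n}^{[j]}$ for both $j$, while $F(\mathbf u):=0$ otherwise.
\end{theorem}

The same argument gives the results on small parts.

\begin{theorem}[Theorem 1.5 of \cite{BB}]\label{T:small}
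\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item If $k_n=o(n^{1/4})$, then uniformly in $v_k^{[j]}\ge0$,
\[
\bP_n\left(kX_k^{[j]}\le sv_k^{[j]}\text{ for }k\le k_n,\ j\in\{L,R\}\right)-\prod_{k\le k_n}\prod_j\left(1-e^{-v_k^{[j]}}\right)\to0 .
\]
\item If $k=o(n^{1/2})$ and $v^{[L]},v^{[R]}\ge0$, then
\[
\bP_n\left(kX_k^{[j]}\le sv^{[j]}\text{ for }j\in\{L,R\}\right)\to\prod_j\left(1-e^{-v^{[j]}}\right).
\]
\item If $k=\lfloor c\sqrt n\rfloor$ with $c>0$ and $v^{[L]},v^{[R]}\in\N_0$, then
\[
\bP_n\left(X_k^{[j]}\le v^{[j]}\text{ for }j\in\{L,R\}\right)\to\prod_j\left(1-e^{-\frac cB\left(v^{[j]}+1\right)}\right).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Corollary 1.6 of \cite{BB}]\label{C:diff}
If $k_n=o(n^{1/4})$, then uniformly in $v_k\in\R$,
\[
\bP_n\left(k\left(X_k^{[L]}-X_k^{[R]}\right)\le sv_k\text{ for }k\le k_n\right)-\prod_{k\le k_n}\int_{-\infty}^{v_k}\frac{e^{-|u|}}2\,du\to0 .
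\]
\end{corollary}

The {\it rank} of $\lambda$ is $\ell-\ell'$. Bringmann, Jennings-Shaffer and Mahlburg found its limit law by the method of moments. It is noted in \cite{BB} that the method used there does not reach this law. Here it takes a few lines.

\begin{theorem}[Proposition 1.2 (1) of \cite{BJSM}]\label{T:rank}
For $x\in\R$ we have $\bP_n(\mathrm{rank}\le sx)\to\frac1{1+e^{-x}}$.
\end{theorem}

The numbers of small parts on the two sides are asymptotically independent.

\begin{theorem}[Theorem 1.8 of \cite{BB}]\label{T:total}
If $k_n\to\infty$, $k_n=o(n^{1/2})$ and $v_L,v_R\in\R$, then
\[
\bP_n\left(\frac1s\sum_{k\le k_n}X_k^{[j]}-\log (k_n)\le v_j\text{ for }j\in\{L,R\}\right)\to e^{-e^{-v_L}-e^{-v_R}}.
\]
\end{theorem}

\begin{remark}
We have corrected two misprints in the statements of \cite{BB}. Theorem \ref{T:small} (2) requires $v^{[j]}\ge0$, and the centering term in Theorem \ref{T:total} belongs outside the sum.
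\end{remark}

A sequence is {\it strongly unimodal} if all inequalities in \eqref{E:def} are strict. Write $\bP_n^*$ for the uniform measure on those of size $n$.

\begin{theorem}[Theorems 1.10 and 1.11 of \cite{BB}]\label{T:strong}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Theorems \ref{T:peak} and \ref{T:large} hold for $\bP_n^*$, with $s:=A\sqrt n$.
\item If $k_n=o(n^{1/2})$, then uniformly in $\mathbf w\in\{0,1\}^{2k_n}$,
\[
\bP_n^*\left(\left(X_k^{[j]}\right)_{k\le k_n,\,j\in\{L,R\}}=\mathbf w\right)-2^{-2k_n}\to0 .
\]
\end{enumerate}
\end{theorem}

The generating function of unimodal sequences is not a product, and for this reason the proof in \cite{BB} conditions on the peak. It applies the saddle-point method uniformly in the value of the peak, and again after fixing a set of multiplicities. The law of the peak comes from an Euler--Maclaurin expansion down to the constant term, together with known asymptotic formulas for the numbers of unimodal and strongly unimodal sequences. The joint laws come from Riemann sums in a growing number of variables. He and Liu \cite{HL} recently took the same route for odd unimodal sequences.

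We keep the Boltzmann model but use it on pairs of partitions, so that no conditioning on the peak is needed. There are three steps, each of which treats $\bP_n$ and $\bP_n^*$ together.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Fixing the size of a Boltzmann pair increases the probability of an event about its extreme parts by a factor of at most $1+o(1)$ (Proposition \ref{P:transfer}).
\item Hence the largest parts of a uniform pair are rounded Poisson points (Proposition \ref{P:poisson}). In particular, the two partitions rarely have the same largest part.
\item Apart from such ties, a pair of partitions is the same thing as a unimodal sequence with a choice of side for its peak (Proposition \ref{P:cut}).
\end{enumerate}
The function $F$ then appears as the exact density of the top points of two Poisson processes, with the highest point set aside. The inequality in step (1) also supplies the tail bounds needed for the mean.

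Several ingredients come from earlier work. The relation between unimodal sequences and pairs of partitions underlies Proposition 2.5.1 of \cite{St}, and Bridges \cite{B} cuts at the peak to obtain an upper bound. The two-to-one correspondence of step (3) for strongly unimodal sequences is (1.10) of \cite{BJSMR}, where it serves as a heuristic for the rank. Similar heuristics appear in remarks in \cite{BB,BJSM}. The closest result to step (1) is due to Dalal, Lohss and Parry \cite{DLP}. In their study of concave compositions they extended Fristedt's comparison to pairs of unrestricted partitions, and they also treated the difference of the two lengths. Our proof of step (1) shortens the Fourier argument of \cite{DLP,F}. A one-sided bound makes their set of typical configurations unnecessary, and a geometric series replaces the division into arcs. The description of the largest parts of one partition by sums of exponential variables is used by Pittel \cite{Pi}. We do not assume any of these results, nor Theorem \ref{T:EL}.

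Section \ref{S:prelim} collects textbook facts from probability. Steps (1) and (2) are carried out in Section \ref{S:pairs}, and step (3) in Section \ref{S:cut}. The theorems are deduced in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Limits are taken as $n\to\infty$, and $n$ is assumed large. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. An event holds {\it with high probability} if its probability tends to $1$.

In the {\it ordinary case} we have $s=B\sqrt n$. In the {\it strong case} we have $s=A\sqrt n$, all partitions have distinct parts, and $\mathcal U_n$ and $\bP_n$ refer to strongly unimodal sequences. In $\pm$ and $\mp$, the upper sign belongs to the ordinary case. Throughout, $q:=e^{-1/s}$, so that $1-q\asymp 1/s$.

\subsection{Probability theory}
The total variation distance between two laws is $\dTV(\nu,\nu'):=\sup_S|\nu(S)-\nu'(S)|$. For product measures it is at most the sum of the distances between the factors. If discrete statistics $f(X)$ and $g(Y)$ have laws at distance $\varepsilon$, then $X$ and $Y$ can be coupled so that $f(X)=g(Y)$ with probability $1-\varepsilon$.

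We use Lyapunov's central limit theorem in the following form.

\begin{lemma}\label{L:clt}
Let $\eta_1,\eta_2,\dots$ be independent and centered, with $V:=\sum_k\Var(\eta_k)<\infty$. Then for $\tau\in\R$,
\[
\left|\bE\, e^{i\tau\sum_k\eta_k}-e^{-V\tau^2/2}\right|\ll|\tau|^3\sum_k\bE|\eta_k|^3 .
\]
\end{lemma}

\begin{proof}
By Taylor's theorem and $\Var(\eta_k)^{3/2}\le\bE|\eta_k|^3$, the characteristic functions of $\eta_k$ and of the centered Gaussian with the same variance differ by $O(|\tau|^3\bE|\eta_k|^3)$. Now use $|\prod a_k-\prod b_k|\le\sum|a_k-b_k|$ for $|a_k|,|b_k|\le1$.
\end{proof}

Let $E_1,E_2,\dots$ be independent exponential variables of mean $1$, and set
\[
\xi_t:=-\log\left(2(E_1+\dots+E_t)\right).
\]

\begin{lemma}\label{L:exp}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The points $\xi_1>\xi_2>\cdots$ form a Poisson process on $\R$ with intensity $\frac12e^{-u}du$.
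\item The vector $(\xi_1,\dots,\xi_r)$ has density $2^{-r}\exp(-u_1-\dots-u_r-\frac12e^{-u_r})$ on $u_1\ge\dots\ge u_r$, and the density of $\xi_t$ is at most $t$.
\item {\rm(R\'enyi \cite{Re})} The distribution function of $\sum_{k\le r}E_k/k$ is $(1-e^{-x})^r$ for $x\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial sums of the $E_t$ form a Poisson process of rate $1$, and the first $r$ of them have density $e^{-y_r}$ on $0\le y_1\le\dots\le y_r$. The substitution $y=\frac12e^{-u}$ gives (1) and the joint density. It also shows that $\xi_t$ has density $y^te^{-y}/(t-1)!\le t$. For (3), the successive gaps in the ordered list of $0,E_1,\dots,E_r$ are independent exponentials of rates $r,r-1,\dots,1$, by lack of memory. Their sum is $\max_{k\le r}E_k$.
\end{proof}

Below, $(E^{[L]}_t,\xi^{[L]}_t)_t$ and $(E^{[R]}_t,\xi^{[R]}_t)_t$ are independent copies of these variables.

\section{The Boltzmann model for pairs of partitions}\label{S:pairs}

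For a pair of partitions $\mu=(\mu^{[L]},\mu^{[R]})$, let $Z_k^{[j]}$ be the multiplicity of $k$ in $\mu^{[j]}$, and let $N:=\sum_kk(Z_k^{[L]}+Z_k^{[R]})$ be the total size. The $t$-th largest part of $\mu^{[j]}$ is written $\mu^{[j]}_t$, and is $0$ if there is none. Let $\bM$ be the uniform measure on the set $\mathcal M_n$ of pairs with $N=n$.

Under the Boltzmann measure $\bQ$, the $Z_k^{[j]}$ are independent and $\bQ(Z_k^{[j]}=l)$ is proportional to $q^{kl}$. Here $l\in\N_0$ in the ordinary case and $l\in\{0,1\}$ in the strong case. Omitting the superscript, we have
\begin{equation}\label{E:basic}
\bE Z_k=\frac{q^k}{1\mp q^k},\quad \Var (Z_k)=\frac{q^k}{(1\mp q^k)^2},\quad \bQ(Z_k\ge l)\le q^{kl},\quad \bQ(Z_k=0)\le\frac1{1+q^k}.
\end{equation}
Almost surely $N$ is finite, and $\bQ(\mu)$ is proportional to $q^{N(\mu)}$. Hence $\bM=\bQ(\,\cdot\mid N=n)$.

Call a set $K=K_n\subset\N$ {\it thin} if $\sum_{k\in K}q^{k/2}=o(s)$. This holds if $\#K=o(s)$, and also if $\min (K)/s\to\infty$. Write $Z_K:=(Z_k^{[j]})_{k\in K,\,j\in\{L,R\}}$.

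\begin{proposition}\label{P:transfer}
If $K$ is thin, then there are $\varepsilon_n\to0$ such that
\[
\bM(S)\le(1+\varepsilon_n)\bQ(S)
\]
for every event $S$ determined by $Z_K$. In particular, the laws of $Z_K$ under $\bM$ and $\bQ$ are at total variation distance at most $\varepsilon_n$.
\end{proposition}

\begin{proof}
The second claim follows by applying the first to $S$ and to its complement. For the first, we work under $\bQ$ and put $N_K:=\sum_{k\notin K}k(Z_k^{[L]}+Z_k^{[R]})$. Since $N_K$ is independent of $Z_K$, and $Z_K$ determines $N-N_K$,
\begin{equation}\label{E:ratio}
\bM(S)\le\bQ(S)\,\frac{\max_m\bQ(N_K=m)}{\bQ(N=n)} .
\end{equation}
Let $\sigma^2:=\Var(N)$, and let $\psi_K$ be the characteristic function of $(N_K-\bE N_K)/\sigma$. Fourier inversion gives
\begin{equation}\label{E:inversion}
2\pi\sigma\,\bQ(N_K=m)=\int_{-\pi\sigma}^{\pi\sigma}\psi_K(\tau)\,e^{-i\tau(m-\bE N_K)/\sigma}\,d\tau .
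\end{equation}
We apply dominated convergence to this integral.

{\it The pointwise limit.} By \eqref{E:basic}, $\bQ(kZ_k>x)\le q^{\max(k,x)}\le q^{k/2}q^{x/2}$ for $x\ge0$. Integrating against $px^{p-1}dx$ yields
\[
\bE\left((kZ_k)^p\right)\ll s^pq^{k/2}\qquad(p=2,3).
\]
Together with $\Var(Z_k)\ge q^k/4$, this gives $\sigma^2\asymp s^3$. As $K$ is thin, it also gives $\Var(N_K)=\sigma^2-o(s^3)$. The third absolute central moments of the $kZ_k^{[j]}$ sum to $O(s^4)=o(\sigma^3)$. So $\psi_K(\tau)\to e^{-\tau^2/2}$ by Lemma \ref{L:clt}.

{\it The dominating function.} Let $|\theta|\le\pi$ and $h_k:=q^k(1-\cos (k\theta))\in[0,2]$. A direct calculation gives
\[
\left|\bE\, e^{ik\theta Z_k}\right|^2=\left(1\pm\frac{2h_k}{(1\mp q^k)^2}\right)^{\mp1}\le e^{-h_k/2},
\]
where in the ordinary case we use $1+2h\ge e^{h/2}$ for $0\le h\le 2$. Summing a geometric series,
\[
\sum_{k\ge1}h_k=\frac{q(1+q)}{1-q}\cdot\frac{1-\cos\theta}{(1-q)^2+2q(1-\cos\theta)}\asymp s\min\left(s^2\theta^2,1\right).
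\]
Moreover $h_k\ll q^k\min(k^2\theta^2,1)\ll q^{k/2}\min(s^2\theta^2,1)$. Hence the terms with $k\in K$ make up a fraction $o(1)$ of this sum, uniformly in $\theta$. Now put $\theta=\tau/\sigma$, so that $s^3\theta^2\asymp\tau^2$ and $s\gg|\tau|^{2/3}$. For some constant $c>0$ we obtain
\[
|\psi_K(\tau)|\le\exp\Big(-\frac12\sum_{k\notin K}h_k\Big)\le\exp\left(-c\min\left(\tau^2,|\tau|^{2/3}\right)\right)\qquad(|\tau|\le\pi\sigma),
\]
and the right-hand side is integrable over $\R$.

{\it Conclusion.} Taking absolute values in \eqref{E:inversion} gives
\[
2\pi\sigma\max_m\bQ(N_K=m)\le\sqrt{2\pi}+o(1).
\]
The function $g(x):=x/(e^x\mp1)$ has bounded variation on $(0,\infty)$, and its integral is $\frac{\pi^2}6$ or $\frac{\pi^2}{12}$, respectively. By the choice of $s$,
\[
\bE N=2s\sum_{k\ge1}g(k/s)=2s^2\int_0^\infty g(x)\,dx+O(s)=n+o(\sigma).
\]
So \eqref{E:inversion} for the thin set $\emptyset$ and $m=n$ gives $2\pi\sigma\,\bQ(N=n)\to\sqrt{2\pi}$. The fraction in \eqref{E:ratio} is therefore at most $1+o(1)$.
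\end{proof}

To describe the largest parts, define the rounding map $\rho(u):=\lceil s(u+\log(2s))\rceil$. It is nondecreasing, and
\begin{equation}\label{E:round}
0\le\widetilde{\rho(u)}-u<1/s .
\end{equation}

\begin{proposition}\label{P:poisson}
Let $1\le r=o(\sqrt s)$. A pair $\mu$ with law $\bM$ can be coupled with $\xi^{[L]},\xi^{[R]}$ so that, with high probability,
\[
\mu_t^{[j]}=\rho\left(\xi_t^{[j]}\right)\qquad\text{for all }t\le r\text{ and }j\in\{L,R\}.
\]
\end{proposition}

\begin{proof}
Put $T:=(r\sqrt s)^{1/2}$, so that $r=o(T)$ and $T=o(\sqrt s)$. Let $a:=\lceil s\log(s/T)\rceil$. Then $sq^a\sim T$, and $K:=\{k:k>a\}$ is thin.

Let $\Pi_k^{[j]}$ be the number of $t$ with $\rho(\xi_t^{[j]})=k$. By Lemma \ref{L:exp} (1), these are independent Poisson variables with means
\[
\int_{k-1}^ke^{-x/s}dx=q^k(1+O(1/s)).
\]
Thus $\Pi_k^{[j]}$ equals $1$ with probability $q^k+O(q^{2k}+q^k/s)$, and exceeds $1$ with probability $O(q^{2k})$. The same holds for $Z_k^{[j]}$ under $\bQ$. The distance between the laws of $(\Pi_k^{[j]})_{k\in K,j}$ and $Z_K$ is therefore
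\[
\ll\sum_{k>a}\left(q^{2k}+\frac{q^k}s\right)\ll\frac{T^2+T}s\to0 .
\]
By Proposition \ref{P:transfer}, the distance also tends to $0$ when $Z_K$ is taken under $\bM$. So there is a coupling in which, with high probability, the parts of $\mu^{[j]}$ above $a$ are exactly the values $\rho(\xi_t^{[j]})$ above $a$, with multiplicity. The number of these values is Poisson with mean $sq^a\sim T$. By Chebyshev's inequality it is at least $r$ with high probability.
\end{proof}

\section{Cutting at the peak}\label{S:cut}

Given $\lambda\in\mathcal U_n$ and $J\in\{L,R\}$, add the peak as a new part to the partition $\lambda^{[J]}$, and leave the partition on the other side unchanged. We call the resulting pair $\mu\in\mathcal M_n$ the {\it cut} of $(\lambda,J)$.

\medskip
\noindent{\bf Example.} The sequence $(1,2,\mathbf 4,3,1)$ has the cut $((4,2,1),(3,1))$ for $J=L$, and the cut $((2,1),(4,3,1))$ for $J=R$.
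\medskip

Let $\bC$ be the law of the cut when $\lambda$ has law $\bP_n$ and $J$ is an independent fair coin. Call a pair {\it tied} if $\mu_1^{[L]}=\mu_1^{[R]}$.

\begin{proposition}\label{P:cut}
The proportion $\delta_n$ of tied pairs in $\mathcal M_n$ tends to $0$. Moreover $\dTV(\bC,\bM)\to0$, and $\bC\le3\bM$ for large $n$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:poisson} with $r=1$, the proportion $\delta_n$ is at most $o(1)$ plus the probability that $|\xi_1^{[L]}-\xi_1^{[R]}|<1/s$. So $\delta_n\to0$.

A pair $\mu$ is the cut of some $(\lambda,L)$ exactly when $\mu_1^{[L]}\ge\mu_1^{[R]}$, with strict inequality in the strong case, and then $\lambda$ is unique. The same holds with the sides exchanged. Thus an untied pair has one preimage. A tied pair has two in the ordinary case and none in the strong case. Therefore
\[
\bC(\mu)=\frac{1\pm\mathbf 1_{\mu\text{ is tied}}}{1\pm\delta_n}\,\bM(\mu),
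\]
which gives the remaining claims.
\end{proof}

Let $U_0:=\max(\xi_1^{[L]},\xi_1^{[R]})$. Delete this point from the process containing it, and let $U_1^{[j]}>U_2^{[j]}>\cdots$ be the points that remain on side $j$.

\begin{corollary}\label{C:main}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Let $t_n=o(\sqrt s)$. A sequence with law $\bP_n$ can be coupled with $\xi^{[L]},\xi^{[R]}$ so that, with high probability, $\PK=\rho(U_0)$ and $Y_t^{[j]}=\rho(U_t^{[j]})$ for all $t\le t_n$ and both $j$.
\item If $\#K=o(s)$ and $\max (K)=O(s)$, then the law of $(X_k^{[j]})_{k\in K,j}$ under $\bP_n$ and the law of $Z_K$ under $\bQ$ are at total variation distance $o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Proposition \ref{P:cut}, the cut $\mu$ can be coupled to agree with a uniform pair with high probability. So Proposition \ref{P:poisson} applies to it with $r=t_n+1$, and it is untied with high probability. When both of these events occur, the peak is the larger of the distinct numbers $\rho(\xi_1^{[L]})$ and $\rho(\xi_1^{[R]})$. Since $\rho$ is nondecreasing, removing the peak from $\mu$ corresponds to deleting $U_0$.

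(2) We have $X_k^{[j]}(\lambda)=Z_k^{[j]}(\mu)$ unless $k=\PK$. By (1), $\PK/s\to\infty$ in probability, so $\PK\notin K$ with high probability. Now apply Propositions \ref{P:cut} and \ref{P:transfer}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Small parts: the proofs of Theorem \ref{T:small}, Corollary \ref{C:diff}, and Theorem \ref{T:strong} (2)}

By Corollary \ref{C:main} (2), it suffices to prove these statements for the $Z_k^{[j]}$ under $\bQ$. In the ordinary case we may take $Z_k^{[j]}=\lfloor sE_k^{[j]}/k\rfloor$, and then
\begin{equation}\label{E:floor}
0\le E_k^{[j]}-\frac{kZ_k^{[j]}}s<\frac ks .
\end{equation}
The density of $E_k^{[j]}$ is at most $1$, and so is the density $\frac12e^{-|u|}$ of $E_k^{[L]}-E_k^{[R]}$. Replacing every $kZ_k^{[j]}/s$ by $E_k^{[j]}$ thus changes the probabilities in Theorem \ref{T:small} (1) and Corollary \ref{C:diff} by $O(\sum_{k\le k_n}k/s)=o(1)$. It changes the probability in Theorem \ref{T:small} (2) by $O(k/s)=o(1)$. After this replacement, the probabilities equal the stated products. Theorem \ref{T:small} (3) follows from $\bQ(Z_k\le v)=1-q^{k(v+1)}$ and $k/s\to c/B$.

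In the strong case, the probability of $\mathbf w$ under $\bQ$ is a product of $2k_n$ factors $\frac12+O(k_n/s)$, each at most $\frac23$. It differs from $2^{-2k_n}$ by $O((2/3)^{2k_n}k_n^2/s)=O(1/s)$. \qed

\subsection{Large parts: the proofs of Theorems \ref{T:peak}, \ref{T:large}, and \ref{T:strong} (1)}

The two proofs below cover both cases, and so they also prove Theorem \ref{T:strong} (1).

\begin{proof}[Proof of Theorem \ref{T:peak}]
By Corollary \ref{C:main} (1) and \eqref{E:round}, $\widetilde{\PK}$ converges in distribution to $U_0$. The distribution function of $U_0$ is $\exp(-\frac12e^{-v})^2=e^{-e^{-v}}$, and its mean is $-\int_0^\infty\log(y)e^{-y}dy=\gamma$. It remains to show that $\widetilde{\PK}$ is uniformly integrable.

The peak is the largest part $H$ of the cut. Let $x\ge-\frac12\log(2s)$, and put
\[
y:=s(x+\log(2s)),\qquad \Lambda:=2\sum_{k>y}q^k\asymp e^{-x}.
\]
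The events $H>y$ and $H\le y$ are determined by $Z_K$ for the thin set $K=\{k:k>\frac s2\log(2s)\}$, which does not depend on $x$. Propositions \ref{P:cut} and \ref{P:transfer} and \eqref{E:basic} therefore give, uniformly in $x$,
\begin{align*}
\bP_n\left(\widetilde{\PK}>x\right)&\ll\bQ(H>y)\le\Lambda\ll e^{-x},\\
\bP_n\left(\widetilde{\PK}\le x\right)&\ll\bQ(H\le y)\le\prod_{k>y}\left(1+q^k\right)^{-2}\le\Lambda^{-1}\ll e^{x}.
\end{align*}
For $0\le z\le\log(2s)$, the second bound with $x=-z/2$ shows that $\bP_n(\widetilde{\PK}\le-z)\ll e^{-z/2}$. For larger $z$ this probability is $0$, because $\PK>0$. Hence $\bP_n(|\widetilde{\PK}|>z)\ll e^{-z/2}$ for all $z\ge0$, and so $\bE_n(\widetilde{\PK})\to\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large}]
Let $\mathbf U$ be the vector consisting of $U_0$ and the $U_t^{[j]}$ with $t\le t_n$. On the event $\xi_1^{[L]}>\xi_1^{[R]}$, it lists the first $t_n+1$ points of $\xi^{[L]}$ and the first $t_n$ points of $\xi^{[R]}$. Multiply the two densities from Lemma \ref{L:exp} (2) and restrict to $u_0\ge u_1^{[R]}$. The result is $\frac12F$. The opposite event contributes the same by symmetry, so $\mathbf U$ has density exactly $F$.

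By Corollary \ref{C:main} (1) and \eqref{E:round}, outside an event of probability $o(1)$ that does not depend on $\mathbf v$, the event in the theorem can differ from $\{\mathbf U\le\mathbf v\}$ only if some coordinate of $\mathbf U$ lies in the corresponding interval $(v-\frac1s,v]$. Each of the $2t_n+1$ coordinates equals one of two specified variables $\xi_t^{[j]}$ with $t\le t_n+1$. By Lemma \ref{L:exp} (2), the probability of this exception is at most
\[
(2t_n+1)\cdot\frac{2(t_n+1)}s\to0. \qedhere
\]
\end{proof}

\begin{remark}
As stated in \cite{BB}, the results for $\bP_n$ also hold for {\it stacks}, in which the peak is unmarked. Indeed, stacks correspond to the sequences with $Y_1^{[R]}<\PK$, and this event has probability $1-o(1)$ by Corollary \ref{C:main} (1). Conditioning on it changes all probabilities by $o(1)$ and preserves the tail bounds above.
\end{remark}

\subsection{Total small parts: proof of Theorem \ref{T:total}}

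Corollary \ref{C:main} (2) again lets us work with the $Z_k^{[j]}$ under $\bQ$, where the two sides are independent. By \eqref{E:floor}, the sum $\frac1s\sum_{k\le k_n}Z_k^{[j]}$ is within $k_n/s=o(1)$ of $\sum_{k\le k_n}E_k^{[j]}/k$. By Lemma \ref{L:exp} (3), the latter sum is at most $v+\log (k_n)$ with probability
\[
\left(1-\frac{e^{-v}}{k_n}\right)^{k_n}\to e^{-e^{-v}}.
\]
The limit is continuous in $v$, so the theorem follows. \qed

\subsection{Ranks: proof of Theorem \ref{T:rank}}

The rank is within $1$ of the number of parts of $\mu^{[L]}$ minus the number of parts of $\mu^{[R]}$, where $\mu$ is the cut. By Proposition \ref{P:cut} we may take $\mu$ to have law $\bM$. Conjugating both partitions preserves $\bM$ and turns this difference into $\mu_1^{[L]}-\mu_1^{[R]}$. By Proposition \ref{P:poisson}, $\mathrm{rank}/s$ therefore converges in distribution to
\[
\xi_1^{[L]}-\xi_1^{[R]}=\log\left(E_1^{[R]}/E_1^{[L]}\right).
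\]
This variable is at most $x$ with probability $\int_0^\infty(1-e^{-e^xy})e^{-y}dy=\frac1{1+e^{-x}}$. \qed

\begin{thebibliography}{99}

\bibitem{B} W. Bridges, {\it Limit shapes for unimodal sequences}, arXiv:2001.06878.

\bibitem{BB} W. Bridges and K. Bringmann, {\it Statistics for unimodal sequences}, Adv. Math. {\bf 401} (2022). Theorem numbers refer to the arXiv version.

\bibitem{BJSM} K. Bringmann, C. Jennings-Shaffer, and K. Mahlburg, {\it The asymptotic distribution of the rank for unimodal sequences}, arXiv:1910.10790.

\bibitem{BJSMR} K. Bringmann, C. Jennings-Shaffer, K. Mahlburg, and R. Rhoades, {\it Peak positions of strongly unimodal sequences}, Trans. Amer. Math. Soc. {\bf 372} (2019), 7087--7109.

\bibitem{DLP} A. Dalal, A. Lohss, and D. Parry, {\it Statistical structure of concave compositions}, arXiv:1605.00343.

\bibitem{EL} P. Erd\H{o}s and J. Lehner, {\it The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. {\bf 8} (1941), 335--345.

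\bibitem{F} B. Fristedt, {\it The structure of random partitions of large integers}, Trans. Amer. Math. Soc. {\bf 337} (1993), 703--735.

\bibitem{HL} B. He and G. Liu, {\it Asymptotic statistics of odd unimodal sequences: rank distributions and probabilistic structures}, arXiv:2605.06459.

\bibitem{Pi} B. Pittel, {\it Confirming two conjectures about the integer partitions}, J. Combin. Theory Ser. A {\bf 88} (1999), 123--135.

\bibitem{Re} A. R\'enyi, {\it On the theory of order statistics}, Acta Math. Acad. Sci. Hungar. {\bf 4} (1953), 191--231.

\bibitem{St} R. Stanley, {\it Enumerative Combinatorics}, Volume 1, second edition, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
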